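\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem*{conj}{Hertling's Conjecture}
\theoremstyle{definition}
\newtheorem{ejm}[thm]{Example}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ml}{Ml}
\DeclareMathOperator*{\res}{Res}
\newcommand\bz{{\mathbb Z}}
\newcommand\br{{\mathbb R}}
\newcommand\bc{{\mathbb C}}
\newcommand\cH{{\mathcal H}}
\newcommand\cV{{\mathcal V}}
\newcommand\cK{{\mathcal K}}
\newcommand\cB{{\mathcal B}}
\newcommand\cU{{\mathcal U}}

\title[Torelli theorem for cusp and Malgrange singularities]
{Global Torelli theorem for cusp and Malgrange singularities with coprime exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hertling conjectured in 1993 that the Brieskorn lattice of an isolated
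hypersurface singularity, with its Milnor lattice and Seifert form,
determines the germ up to right equivalence. We prove this conjecture, and
its stronger version for marked singularities, for the whole
$\mu$-homotopy class of $(x_1\cdots x_n)^p+x_1^{a_1}+\dots+x_n^{a_n}$,
where $n\geq3$, the integers $p,a_1,\dots,a_n$ are pairwise coprime and
$\sum 1/a_i<1/p$. These germs are not semiquasihomogeneous, their monodromy
has Jordan blocks of the largest possible size, and their modality is
unbounded.
\end{abstract}

\maketitle

\section*{Introduction}

The Torelli problem for singularities asks whether a germ of function can be
recovered from the integrals of holomorphic forms over its vanishing cycles.
The mixed Hodge structure keeps only the leading terms of these integrals,
and it misses many moduli. The Brieskorn lattice keeps the whole expansions.

Let $f:(\bc^n,0)\to(\bc,0)$ have an isolated singularity with Milnor
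number~$\mu$ and Milnor fiber~$F$. The \emph{Milnor lattice}
$\Ml(f):=H_{n-1}(F,\bz)$ carries the Seifert form, which is unimodular and
determines the monodromy~$T$. For a germ of $n$-form $\omega$ and
$\gamma\in\Ml(f)$, the period has a convergent expansion
\begin{equation}\label{eq:period}
\int_{\gamma(t)}\frac{\omega}{df}
=\sum_{\alpha,k}c_{\alpha,k}\,t^{\alpha-1}(\log t)^k,
\qquad \alpha\in\mathbb{Q}_{>0}.
\end{equation}
The \emph{Brieskorn lattice} $H_0''(f):=\Omega^n/df\wedge d\Omega^{n-2}$ is
identified with the set of the maps $\gamma\mapsto\int_{\gamma(t)}\omega/df$.
By a \emph{period isomorphism} from $f$ to $g$ we mean an isomorphism
$\Phi:\Ml(f)\to\Ml(g)$ which preserves the Seifert forms and satisfies
$H_0''(g)\circ\Phi=H_0''(f)$. Every right equivalence induces one.
Two germs are \emph{$\mu$-homotopic} if a path of germs with constant
Milnor number joins them.

\begin{conj}[\cite{He93,He11}]
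Let $f$ and $g$ be $\mu$-homotopic.
\begin{enumerate}
\item[\rm(a)] If there is a period isomorphism from $f$ to $g$, then $f$ and
$g$ are right equivalent.
\item[\rm(b)] Every period isomorphism from $f$ to $g$ is, up to sign,
induced by a right equivalence.
\end{enumerate}
\end{conj}

Part (b) says that the period map from the moduli space $M_\mu^{\rm mar}$ of
marked singularities to the classifying space of Brieskorn
lattices~\cite{He99} is injective. Part (a) is the same statement without
markings.

M.~Saito~\cite{Sa91} and Hertling proved infinitesimal versions for all
singularities, see~\cite{He11}. The work of Hertling and of Gauss and
Hertling~\cite{He93,He11,GH15,GH17} settles the conjecture in modality at
most two. Hertling~\cite{He98} also proved Torelli theorems for the
semiquasihomogeneous germs with weights $(\frac13,\frac13,\frac13,\frac13)$
and for the Brieskorn--Pham singularities with pairwise coprime exponents.
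So all these global results concern germs which are semiquasihomogeneous or
have at most two moduli.

In this article we fix $n\geq3$ and positive integers such that
\begin{equation}\label{eq:hyp}
p,a_1,\dots,a_n\ \text{ are pairwise coprime},\qquad
\kappa:=\frac1p-\sum_{i=1}^n\frac1{a_i}>0,
\end{equation}
and we study the $\mu$-homotopy class of
$$
f_0:=\Pi^p+x_1^{a_1}+\dots+x_n^{a_n},\qquad \Pi:=x_1\cdots x_n .
$$
For $p=1$ these are the \emph{cusp singularities}, the analogues in $n$
variables of the hyperbolic singularities $T_{a_1,a_2,a_3}$. For $p\geq2$
they are of the type used by Malgrange~\cite{Ma73} to produce Jordan blocks
of size~$n$. The Newton diagram has $n$ facets. For fixed $(n,p)\neq(3,1)$
the number of moduli tends to infinity with the exponents.

Our main result is Theorem~\ref{thm:main}: \emph{both parts of Hertling's
Conjecture hold for all germs $\mu$-homotopic to~$f_0$}. It combines two
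statements about an explicit family of polynomials~\eqref{eq:family}.
Theorem~\ref{thm:iso} determines the period isomorphisms between its
members, and Theorem~\ref{thm:class} shows that it contains every germ of the
class up to right equivalence. We do not settle the conjecture for arbitrary
singularities, and we do not compare germs in different $\mu$-homotopy
classes.

The method is to generate the Milnor lattice from a single real cycle by
means of a root $y$ of the monodromy. The leading terms of the periods are
then residues of products of gamma functions, and their logarithmic part
forces a period isomorphism to be $\pm$ a power of~$y$. Real cycles of this
kind go back to Pham~\cite{Ph65}. The shape of the lattice is the one
expected from toric mirror symmetry~\cite{Ir09}, although we obtain it
directly, from sign patterns as in Viro's method~\cite{Vi84}. The treatment
of the monomials above the Newton diagram, and the use of cyclotomic
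integers, follow the semiquasihomogeneous case in~\cite{Sa91,He98}.
Proposition~\ref{prop:open} adapts an argument of Varchenko~\cite{Va82b}.

Three examples are given in \S\ref{sec:examples}. The proofs of two claims,
one topological and one arithmetic, are postponed to the Appendix.

\numberwithin{equation}{section}

\section{Integrals over the positive orthant and Brieskorn lattice}

We begin with the known results that we need. Apply the Laplace transform
$\int_0^\infty e^{-t/z}(\,\cdot\,)\,dt$ to each term of~\eqref{eq:period}.
This gives a formal series in the $z^\alpha(\log z)^k$, depending linearly
on~$\gamma$, which we denote by $I_f(\omega)$. Let $\cH(f)$ be the
$\bc[[z]]$-module generated by the $I_f(\omega)$. A period isomorphism
satisfies $\cH(g)\circ\Phi=\cH(f)$.

The space $\cV:=\cH(f)[z^{-1}]$ depends only on $\Ml(f)$ and~$T$. The
\emph{order} of an element of $\cV$ is the least exponent $\alpha$ occurring
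in it, and its \emph{initial term} is the sum of the terms with this
exponent. We write $\cV^{>\beta}$ for the elements of order $>\beta$, and
$\gr\cH(f)=\bigoplus_\alpha\gr^\alpha\cH(f)$ for the span of the initial
terms of~$\cH(f)$.

\begin{prop}[\cite{Va81,SS85,Va82a,AGV}]\label{prop:known}\mbox{}
\begin{enumerate}
\item The $\bc[z]$-module $\gr\cH(f)$ is free of rank~$\mu$. The orders of a
homogeneous basis are the spectral numbers; they lie in $(0,n)$ and their sum
is $n\mu/2$. If the initial terms of $I_f(\omega_1),\dots,I_f(\omega_\mu)$
form a basis, then the $\omega_j$ form a basis of
$\Omega^n/df\wedge\Omega^{n-1}$.
\item The spaces $\gr^\alpha\cH(f)$ define the Hodge filtration of a mixed
Hodge structure on $H^{n-1}(F)$. Its weight filtration is the one attached to
the logarithm $N$ of the unipotent part of~$T$.
\item Germs which are $\mu$-homotopic have the same spectral numbers.
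\end{enumerate}
\end{prop}

\begin{prop}[{\cite[Part III]{AGV}}]\label{prop:param}
Let $f_v$ be a holomorphic deformation of~$f$. For $t$ in a fixed small
annulus and $v$ small enough, the periods of $f_v$ have expansions as
in~\eqref{eq:period}, with $\alpha\in\mathbb{Q}$ of either sign and with
coefficients holomorphic in~$v$. They satisfy
$$
\frac{\partial}{\partial v_j}\int_{\gamma(t)}\frac{\omega}{df_v}
=-\frac{\partial}{\partial t}\int_{\gamma(t)}
\frac{\partial f_v}{\partial v_j}\,\frac{\omega}{df_v}.
$$
If $f_v$ has a single critical point in the Milnor ball, with critical
value~$0$, these are the expansions of its germ at that point.
\end{prop}

Let us introduce the family. The Newton order defined by $f_0$ is
$$
\nu(x^m):=\sum_i\frac{m_i}{a_i}+\kappa\min_i m_i ,
$$
and $\nu(x^{m+m'})\geq\nu(x^m)+\nu(x^{m'})$. For $r\in\bz_{\geq0}^n$ let
$h(r)$ be the number of indices with $r_i=0$. We set
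\begin{gather*}
\cB:=\{x^r\Pi^l\mid 0\leq r_i<a_i,\ h(r)\geq1,\ 0\leq l\leq p\,h(r)-2\},\\
\cU:=\{e\in\cB\mid\nu(e)>1\},\qquad
\alpha_e:=\nu(e)+\frac1p=\sum_i\frac{r_i}{a_i}+\frac{l+1}{p}
\quad(e=x^r\Pi^l).
\end{gather*}
By~\eqref{eq:hyp}, the class of $\alpha_e$ modulo $\bz$ determines $r$ and
$l\bmod p$. In particular the $\alpha_e$ are pairwise distinct. For
$\varphi=(\varphi_0,\dots,\varphi_n)\in\bc^{n+1}$ and $u\in\bc^{\cU}$ let
\begin{equation}\label{eq:family}
f_{\varphi,u}:=\exp(2\pi i\varphi_0)\,\Pi^p
+\sum_{j=1}^n\exp(2\pi i\varphi_j)\,x_j^{a_j}+\sum_{e\in\cU}u_e\,e .
\end{equation}
These germs are Newton non-degenerate, since the exponents on each face are
linearly independent. Kouchnirenko's formula~\cite{Ko76} gives
$$
\mu=p\sum_j\prod_{i\neq j}a_i+\sum_{J}(-1)^{n-|J|}\prod_{i\in J}a_i
=\sum_J\bigl(p(n-|J|)-1\bigr)\prod_{i\in J}(a_i-1)=|\cB|,
$$
where $J$ runs over the proper subsets of $\{1,\dots,n\}$.

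Let $\Ml:=\Ml(f_0)$. Transport in this $\mu$-constant family gives
isomorphisms $\rho_{\varphi,u}:\Ml\to\Ml(f_{\varphi,u})$ preserving the
Seifert forms. Composing with them, we regard the series
$I_{\varphi,u}(\omega)$ of $f_{\varphi,u}$, and the module $\cH(\varphi,u)$
they generate, as maps on~$\Ml$.

Put $A:=a_1\cdots a_n$ and, for $k\in\bc^n$ and $\varphi\in\bc^{n+1}$,
$$
Mk:=\Bigl(p\sum_jk_j,\ a_1k_1,\dots,a_nk_n\Bigr),\qquad
D(\varphi):=A\Bigl(\varphi_0-p\sum_j\frac{\varphi_j}{a_j}\Bigr).
$$
The kernel of $D$ is $M\bc^n$. By~\eqref{eq:hyp}, $D$ maps $\bz^{n+1}$ onto
$\bz$ with kernel $M\bz^n$, and $R:=D(1,\dots,1)=p\kappa A$ is a positive
integer prime to~$pA$. Every $\varphi$ can be written uniquely as
$\lambda(1,\dots,1)+Mk$, and then
\begin{equation}\label{eq:scale}
f_{\varphi,0}(x)=\exp(2\pi i\lambda)\,
f_0\bigl(\exp(2\pi ik_1)x_1,\dots,\exp(2\pi ik_n)x_n\bigr).
\end{equation}
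The maps $\rho_{b,0}$, $b\in\bz^{n+1}$, define an action of $\bz^{n+1}$
on~$\Ml$. By~\eqref{eq:scale} the subgroup $M\bz^n$ acts trivially. Hence
there is an automorphism $y$ of $\Ml$, preserving the Seifert form, such that
\begin{equation}\label{eq:y}
\rho_{\varphi+b,u}=\rho_{\varphi,u}\circ y^{D(b)}\quad(b\in\bz^{n+1}),
\qquad T=y^{-R}.
\end{equation}

The restriction of $f_0$ to each coordinate subspace has an isolated
singularity. So the Milnor fibration is compatible with these subspaces, and
by~\eqref{eq:scale} the transports $\rho_{\varphi,0}$ and $y$ are also defined
on
$$
\widetilde{\Ml}:=H_{n-1}(F,F\cap\{\Pi=0\};\bz).
$$
This group contains the class $O$ of the simplex $F\cap\br_{\geq0}^n$. Let
$\Theta(y)$ be the least common multiple of the polynomials $y^{A/a_j}-1$,
$1\leq j\leq n$.

\begin{prop}\label{prop:cyclic}
The lattice $\Ml$ embeds in $\widetilde{\Ml}$, and it is generated over
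$\bz[y^{\pm1}]$ by $\gamma_0:=\Theta(y)O$.
\end{prop}

\begin{proof}
We use the following fact, proved in Appendix~\ref{sec:app}.

\begin{clm}\label{claim1}
The classes $y^jO$, $j\in\bz$, generate $\widetilde{\Ml}$.
\end{clm}

On a proper coordinate subspace $\bc^J$, the function $f_0$ is
$\sum_{i\in J}x_i^{a_i}$. By~\cite{Ph65}, the homology of $F\cap\bc^J$
relative to the coordinate hyperplanes of $\bc^J$ is concentrated in degree
$|J|-1$. It is free on the $\prod_{i\in J}a_i$ simplices on which all
$x_i^{a_i}$ are real and non-negative. Let $P_j$ be this group for the
hyperplane $x_j=0$.

Filter $F\cap\{\Pi=0\}$ by the dimension of the coordinate subspaces. We see
that its $H_{n-1}$ vanishes and its $H_{n-2}$ embeds in $\bigoplus_jP_j$.
Therefore $\Ml$ is the kernel of the boundary map
$\widetilde{\Ml}\to\bigoplus_jP_j$.

Up to sign, the image of $O$ in $P_j$ is one of the $A/a_j$ basic simplices.
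The group $\bz^{n+1}$, and hence $y$, permutes them transitively. So the
annihilator of this image is generated by $y^{A/a_j}-1$. The intersection of
these ideals is generated by~$\Theta$.
\end{proof}

For $e=x^r\Pi^l\in\cB$ we define
$$
\chi_e(\varphi):=\exp\Bigl(-2\pi i\Bigl(\frac{l+1}{p}\varphi_0
+\sum_j\frac{r_j}{a_j}\varphi_j\Bigr)\Bigr).
$$
This character is trivial on $M\bz^n$. So $\chi_e(b)=\zeta_e^{D(b)}$ on
$\bz^{n+1}$, for some $pA$-th root of unity~$\zeta_e$. We have
$\zeta_e=\zeta_{e'}$ if and only if $\alpha_e\equiv\alpha_{e'}\bmod\bz$.
Let $d(\zeta)$ be the number of $e\in\cB$ with $\zeta_e=\zeta$. Suppose that
$\zeta$ has order $k\mid pA$, and let $h_k$ be the number of $a_j$ prime
to~$k$. Then
\begin{equation}\label{eq:d}
d(\zeta)=d_k:=
\begin{cases}
h_k&\text{if }\gcd(k,p)>1,\\
\max(h_k-1,0)&\text{if }\gcd(k,p)=1.
\end{cases}
\end{equation}
In particular $d(1)=n-1\geq2$, and
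$\Delta(y):=\prod_{e\in\cB}(y-\zeta_e)$ belongs to $\bz[y]$.

\begin{prop}\label{prop:initial}\mbox{}
\begin{enumerate}
\item The order of $I_{\varphi,u}(x^mdx)$ is at least $\nu(x^m)+\frac1p$.
For every polynomial form $\omega$,
\begin{equation}\label{eq:taylor}
I_{\varphi,u+v}(\omega)=
I_{\varphi,u}\Bigl(\exp\Bigl(-\frac1z\sum_{e\in\cU}v_e\,e\Bigr)\,\omega\Bigr),
\end{equation}
where the exponential is expanded as a series.
\item For $e\in\cB$, the initial term $\sigma_e=\sigma_e(\varphi)$ of
$I_{\varphi,u}(e\,dx)$ is given by
\begin{equation}\label{eq:sigma}
\sigma_e(y^j\gamma_0)=z^{\alpha_e}\,\chi_e(\varphi)\,\zeta_e^{\,j}\,
q_e\Bigl(j+D(\varphi)-\frac{R\log z}{2\pi i}\Bigr).
\end{equation}
Here $q_e$ is a polynomial of degree exactly $d(\zeta_e)-1$ which does not
depend on $(\varphi,u)$.
\item We have $\gr\cH(\varphi,u)=\bigoplus_{e\in\cB}\bc[z]\sigma_e$, and
$\cB$ is a basis of the Jacobian algebra of~$f_{\varphi,u}$.
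\item The lattice $\Ml$ is free over $\bz[y]/(\Delta)$ with
basis~$\gamma_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $x^m=x^r\Pi^l$ with $h(r)\geq1$, and let $\alpha:=\nu(x^m)+\frac1p$.
We replace $\exp(-\Pi^p/z)$ by its Mellin--Barnes integral. For $z>0$ and
small $c>0$ we obtain
\begin{multline*}
\int_{\br_{\geq0}^n}x^m\exp(-f_0/z)\,dx\\
=\frac1{2\pi iA}\int_{\Re s=c}\Gamma(s)
\prod_j\Gamma\Bigl(\frac{m_j+1-ps}{a_j}\Bigr)\,
z^{\,p\kappa s+\sum_j(m_j+1)/a_j}\,ds .
\end{multline*}
The integrand decreases exponentially on vertical lines. Moving the contour
to the right gives the asymptotic expansion as $z\to0$. The first pole is
$s=(l+1)/p$, and it has order $h(r)$. Its contribution is
$z^\alpha Q\bigl(-\frac{R\log z}{2\pi i}\bigr)$, where
\begin{equation}\label{eq:Q}
Q(X):=-\frac1A\res_{w=0}\ \Gamma\Bigl(\frac{l+1}p+w\Bigr)
\prod_j\Gamma\Bigl(\frac{r_j-pw}{a_j}\Bigr)\exp\Bigl(-\frac{2\pi iwX}{A}\Bigr)
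\end{equation}
is a polynomial of degree $h(r)-1$.

By the regularity theorem~\cite{Ni65,De70}, the period of $x^mdx$ over the
relative cycle $O$ also has a convergent expansion~\eqref{eq:period}. The
asymptotic series just computed is its termwise Laplace transform.
By~\eqref{eq:scale}, transport to $f_{\varphi,0}$ replaces $\log z$ by
$\log z-2\pi i\lambda$ and multiplies the series by
$\exp(-2\pi i\sum_j(m_j+1)k_j)$. Together with~\eqref{eq:y} and
Proposition~\ref{prop:cyclic}, this gives the bound in (1) for $u=0$.

It also gives~\eqref{eq:sigma} for $u=0$, with
$$
q_e=\Theta(\zeta_e\exp\partial)\,Q,\qquad\partial:=\frac{d}{dX}.
$$
The roots of $\Theta$ are simple, and $\Theta(\zeta_e)=0$ exactly when $p$
divides $l+1$. By~\eqref{eq:d} we get $\deg q_e=d(\zeta_e)-1$.

By Proposition~\ref{prop:param}, the coefficients of the periods are entire
functions of~$u$. At $u=0$, the derivative of the period of $x^mdx$ with
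respect to $u_{e_1},\dots,u_{e_j}$ is $(-\partial_t)^j$ applied to the period
of $e_1\cdots e_jx^mdx$. The latter has order at least
$\alpha+\nu(e_1)+\dots+\nu(e_j)>j$, and on such series $\partial_t^j$
corresponds to~$z^{-j}$. Since $\nu>1$ on the finite set $\cU$, only finitely
many derivatives contribute to each order. Taylor's formula now
proves~\eqref{eq:taylor} for $u=0$, and hence for all~$u$. It also shows that
the terms of order $\leq\alpha$ do not depend on~$u$. This proves (1) and~(2).

The monomials in $\cB$ with a given $\zeta_e=\zeta$ have the form
$e_0\Pi^{pk}$, $0\leq k<d(\zeta)$. By~\eqref{eq:Q} and the functional equation
of $\Gamma$, the polynomial $q_{e_0\Pi^{pk}}$ is obtained from $q_{e_0}$ by a
polynomial in $\partial$ of degree exactly~$k$. So these $q_e$ form a basis of
the polynomials of degree $<d(\zeta)$. Hence the $\sigma_e$ generate a free
graded submodule of $\gr\cH(\varphi,u)$ of rank~$\mu$.

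Replace each non-zero $r_j$ by $a_j-r_j$, and $l+1$ by $p\,h(r)-(l+1)$. This
is an involution of $\cB$ which changes $\alpha_e$ into $n-\alpha_e$. Thus
$\sum\alpha_e=n\mu/2$, and (3) follows from Proposition~\ref{prop:known}(1).

Finally, each sequence $j\mapsto\zeta^jq(j)$ with $\deg q<d(\zeta)$ is the
sequence of values of a linear form on $\Ml$ at the $y^j\gamma_0$. So $\Delta$
divides the characteristic polynomial of~$y$, and both have degree~$\mu$. By
Proposition~\ref{prop:cyclic}, $\bz[y]/(\Delta)\to\Ml$ is a surjection of free
abelian groups of the same rank. This proves~(4).
\end{proof}

\section{Determination of the period isomorphisms}

This section is devoted to the following result.

\begin{thm}\label{thm:iso}
Every period isomorphism $\Phi$ from $f_{\varphi,u}$ to $f_{\varphi',u'}$ is,
up to sign, induced by a right equivalence of the form
$x\mapsto(c_1x_1,\dots,c_nx_n)$.
\end{thm}

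We first determine $\Phi$ from the initial terms, and then we recover the
parameters $u$ from the higher terms.

\begin{prop}\label{prop:unit}
Let $\psi:=\rho_{\varphi',u'}^{-1}\circ\Phi\circ\rho_{\varphi,u}$ and
$\theta:=D(\varphi)-D(\varphi')$. Then $\theta\in\bz$ and
$\psi=\pm y^\theta$.
\end{prop}

\begin{proof}
The map $\psi$ preserves the Seifert form, so it commutes with $T=y^{-R}$.
Since $R$ is prime to $pA$, the map $\zeta\mapsto\zeta^{-R}$ is injective on
the roots of~$\Delta$. Hence $y$ is a polynomial in $T$ with complex
coefficients, and $\psi$ commutes with~$y$. By
Proposition~\ref{prop:initial}(4), $\psi=\Psi(y)$ for some $\Psi\in\bz[y]$
which is a unit modulo~$\Delta$.

Let $\zeta$ be a root of $\Delta$, and let $e$ be the monomial of least order
with $\zeta_e=\zeta$. Then $\gr^{\alpha_e}\cH(\varphi,u)$ is the line spanned
by $\sigma_e(\varphi)$, and likewise for $(\varphi',u')$. Therefore
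$\sigma_e(\varphi')\circ\psi$ is a multiple of $\sigma_e(\varphi)$. Evaluating
on $\gamma_0$ by~\eqref{eq:sigma}, we find a constant $\lambda_\zeta$ with
$$
\Psi(\zeta\exp\partial)\,q_e=\lambda_\zeta\exp(\theta\partial)\,q_e .
$$
As $q_e$ has degree $d(\zeta)-1$, this means that
\begin{equation}\label{eq:cong}
\Psi(\zeta\exp\partial)\equiv\lambda_\zeta\exp(\theta\partial)
\mod\partial^{\,d(\zeta)}.
\end{equation}
Take $\zeta=1$, for which $d(1)\geq2$. We get $\lambda_1=\Psi(1)=\pm1$ and
$\lambda_1\theta=\Psi'(1)$. So $\theta$ is an integer.

Write $\lambda_1y^{-\theta}\psi=\Psi_0(y)$ with $\Psi_0\in\bz[y]$.
By~\eqref{eq:cong}, this map acts on each generalized eigenspace of $y$ as the
scalar $\Psi_0(\zeta)$, and $\Psi_0(1)=1$. It preserves the Seifert form,
which pairs the generalized eigenspaces of $\zeta$ and $\bar\zeta$ perfectly.
So $|\Psi_0(\zeta)|=1$ for all the roots of~$\Delta$. By Kronecker's theorem,
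each $\Psi_0(\zeta)$ is a root of unity.

\begin{clm}\label{claim2}
Let $\Psi_0\in\bz[y]$ be congruent to $1$ modulo $(y-1)^2$. If
$\Psi_0(\zeta)$ is a root of unity for every root $\zeta$ of $\Delta$, then
all these values are equal to~$1$.
\end{clm}

The Claim is proved in Appendix~\ref{sec:app}. It shows that $\Psi_0(y)$ is
the identity.
\end{proof}

Let $\cK(\varphi)\subset\cV$ be the span of the $z^{-j}\sigma_e(\varphi)$ with
$j\geq1$ and $e\in\cB$. By Proposition~\ref{prop:initial}(3),
\begin{equation}\label{eq:split}
\cV^{>\beta}=\bigl(\cH(\varphi,u)\cap\cV^{>\beta}\bigr)\oplus
\bigl(\cK(\varphi)\cap\cV^{>\beta}\bigr)
\end{equation}
for every $\beta$. Hence there is a unique
$\xi(\varphi,u)\in\cH(\varphi,u)$ which is congruent to $\sigma_1$ modulo
$\cK(\varphi)$. For $e\in\cU$, let $-w_e(\varphi,u)$ be the coefficient of
$z^{-1}\sigma_e$ in it. The functions $w_e$ are continuous, because
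\eqref{eq:split} induces a continuously varying decomposition of the finite
dimensional space $\cV^{>0}/\cV^{>n}$.

\begin{prop}\label{prop:triang}
The difference $w_e(\varphi,u)-u_e$ depends only on $\varphi$ and on the
$u_{e'}$ with $\nu(e')<\nu(e)$. In particular,
$\cH(\varphi,u)=\cH(\varphi,u')$ implies $u=u'$.
\end{prop}

\begin{proof}
Let $v\in\bc^{\cU}$ satisfy $v_{e'}=0$ whenever $\nu(e')<\nu(e)$. The initial
term of $\xi(\varphi,u)$ is~$\sigma_1$. So
$\xi(\varphi,u)=I_{\varphi,u}(g\,dx)$, where $g$ is a $\bc[[z]]$-linear
combination of $\cB$ with constant term~$1$. By
Proposition~\ref{prop:initial}(1) and~(2),
$$
I_{\varphi,u+v}(g\,dx)\equiv\xi(\varphi,u)-v_e\,z^{-1}\sigma_e
\mod\cV^{>\alpha_e-1}.
$$
The right hand side lies in $\sigma_1+\cK(\varphi)$. By~\eqref{eq:split}, it
is congruent to $\xi(\varphi,u+v)$ modulo $\cV^{>\alpha_e-1}$. Thus
$w_e(\varphi,u+v)=w_e(\varphi,u)+v_e$. The last assertion follows by induction
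on $\nu(e)$, since $\varphi$ and $\cH(\varphi,u)$ determine the~$w_e$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:iso}}]
By Proposition~\ref{prop:unit} we can choose $b\in\bz^{n+1}$ with
$D(b)=\theta$. Replacing $\varphi'$ by $\varphi'+b$ does not change the germ.
By~\eqref{eq:y}, we then have $D(\varphi')=D(\varphi)$ and
$\Phi=\pm\rho_{\varphi',u'}\circ\rho_{\varphi,u}^{-1}$.

So $\varphi=\varphi'+Mk$ for some $k\in\bc^n$. The substitutions
$x_j\mapsto\exp(2\pi isk_j)x_j$, $0\leq s\leq1$, move $f_{\varphi',u'}$ inside
the family to some $f_{\varphi,u''}$, and they realize the transport along
this path. Composing with the resulting right equivalence, we may assume
$\varphi'=\varphi$ and $\psi=\pm\mathrm{id}$. Then
$\cH(\varphi,u)=\cH(\varphi,u')$. Proposition~\ref{prop:triang} gives $u=u'$,
and therefore $\Phi=\pm\mathrm{id}$.
\end{proof}

\section{The $\mu$-homotopy class}

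It remains to see that a $\mu$-constant deformation cannot leave the
family~\eqref{eq:family}. By Proposition~\ref{prop:initial}(3),
$f_{\varphi,u}+\sum_{e\in\cB}v_e\,e$ is a semiuniversal unfolding. Its
\emph{$\mu$-constant stratum} $S_\mu$ is the germ of the set of those $v$ for
which there is a single critical point near the origin, with critical
value~$0$.

\begin{prop}\label{prop:open}
The stratum $S_\mu$ is the linear space
$Z:=\{v\mid v_e=0\text{ if }\nu(e)<1\}$. Its dimension is $1+|\cU|$.
\end{prop}

\begin{proof}
The only $e\in\cB$ with $\nu(e)=1$ is $\Pi^p$. So $Z$ has the stated dimension
and consists of members of~\eqref{eq:family}. In particular $Z\subset S_\mu$.

Let $\nu(e)<1$. By Proposition~\ref{prop:param}, the derivative at $v=0$ of
the periods of $dx$ with respect to $v_e$ is $-\partial_t$ applied to the
periods of $e\,dx$. The latter begin with $t^{\alpha_e-1}$ times a polynomial
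in $\log t$ of degree $d(\zeta_e)-1$. This term is not constant, since
$\alpha_e=1$ implies $d(\zeta_e)=n-1\geq2$. So the derivative begins with a
non-zero term of exponent $\alpha=\alpha_e-1$.

Choose a coefficient $c_e(v)$ of exponent $\alpha_e-1$, in a period of $dx$,
with $\partial c_e/\partial v_e\neq0$ at $v=0$. At that point
$\partial c_e/\partial v_{e'}=0$ whenever $\alpha_{e'}>\alpha_e$. Hence the
equations $c_e=0$, $\nu(e)<1$, define a smooth germ of the same dimension
as~$Z$.

On $S_\mu$ the least spectral number is $\frac1p$, by
Proposition~\ref{prop:known}(3). As $\alpha_e-1<\frac1p$, all the $c_e$ vanish
on~$S_\mu$. So the smooth germ contains $S_\mu$, which contains $Z$, and the
three coincide.
\end{proof}

A \emph{marked singularity} is a germ $g$ which is $\mu$-homotopic to $f_0$,
together with an isomorphism $\Ml\to\Ml(g)$ preserving the Seifert forms and
given up to sign. We use the following facts from~\cite[\S\S4--5]{He11}. The
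right equivalence classes of marked singularities form a Hausdorff complex
space $M_\mu^{\rm mar}$. Near each point, it is the $\mu$-constant stratum
with the transported markings. The map which sends a marked singularity to
$\cH(g)/\cV^{>n}$, in the Grassmannian of $\cV^{>0}/\cV^{>n}$, is continuous.

\begin{thm}\label{thm:class}
Every germ $\mu$-homotopic to $f_0$ is right equivalent to
some~$f_{\varphi,u}$.
\end{thm}

\begin{proof}
We restrict to $\varphi=(\varphi_0,0,\dots,0)$. Let
$\iota:\bc\times\bc^{\cU}\to M_\mu^{\rm mar}$ send $(\varphi_0,u)$ to the
class of $(f_{\varphi,u},\pm\rho_{\varphi,u})$. By
Proposition~\ref{prop:open}, the image of $\iota$ is open. A $\mu$-constant
path starting at $f_0$ gives a path in $M_\mu^{\rm mar}$ starting in this
image. So it is enough to prove that the image is closed.

Suppose that $\iota(\varphi^{(k)},u^{(k)})$ converges to a marked
singularity~$g$. Then $\cH(\varphi^{(k)},u^{(k)})$ converges to $\cH(g)$. The
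spectral numbers are constant, so each graded piece converges too.

We first show that $\varphi^{(k)}$ is bounded. The space
$\gr^1\cH(\varphi^{(k)},u^{(k)})$ is spanned by $\sigma_e$ with $e=\Pi^{p-1}$.
By~\eqref{eq:sigma} it corresponds to the polynomial
$q_e(X+D(\varphi^{(k)}))$, of degree $n-2\geq1$. If $D(\varphi^{(k)})$ were
unbounded, the limit line $\gr^1\cH(g)$ would correspond to the constant
polynomials, and so it would lie in the image of~$N$.

On the other hand, the monodromy of $g$ has a single Jordan block for the
eigenvalue~$1$. On this block the non-zero graded pieces of the weight
filtration have rank one, so they are of Tate type. Hence the smallest
non-zero step of the Hodge filtration, which is $\gr^1\cH(g)$, maps onto the
piece of highest weight. It is therefore not contained in the image of~$N$, a
contradiction.

Passing to a subsequence, we may assume $\varphi^{(k)}\to\varphi$. Then
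$\gr\cH(g)=\bigoplus\bc[z]\sigma_e(\varphi)$, so $\cH(g)$ is also
complementary to $\cK(\varphi)$. Therefore the elements
$\xi(\varphi^{(k)},u^{(k)})$ converge, and so do the numbers
$w_e(\varphi^{(k)},u^{(k)})$. By Proposition~\ref{prop:triang} and induction
on $\nu(e)$, the sequence $u^{(k)}$ has a limit~$u$. Since $M_\mu^{\rm mar}$
is Hausdorff, $g=\iota(\varphi,u)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $n\geq3$ and let $p,a_1,\dots,a_n$ satisfy~\eqref{eq:hyp}. Let $f$ and $g$
be $\mu$-homotopic to $(x_1\cdots x_n)^p+x_1^{a_1}+\dots+x_n^{a_n}$. Then
every period isomorphism from $f$ to $g$ is, up to sign, induced by a right
equivalence. Thus both parts of Hertling's Conjecture hold for this
$\mu$-homotopy class.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:class} we may assume that $f$ and $g$ belong to the
family~\eqref{eq:family}. Then Theorem~\ref{thm:iso} applies.
\end{proof}

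\section{Examples}\label{sec:examples}

By~\eqref{eq:hyp}, the only diagonal substitution which preserves
$f_{\varphi,0}$ is the identity. So, for fixed $\varphi$, there is no period
isomorphism between members with different values of~$u$. If
$(n,p)\neq(3,1)$, all the monomials $x_1^{r_1}x_2^{r_2}$ with $0<r_j<a_j$
belong to~$\cB$, and half of them belong to~$\cU$. Hence the number of moduli
is greater than $(a_1-1)(a_2-1)/2$.

\begin{ejm}
Let $n=3$ and $p=1$. Then $\cU$ is empty, $\mu=a_1+a_2+a_3-1$ and
$$
\Delta(y)=\frac{(y^{a_1}-1)(y^{a_2}-1)(y^{a_3}-1)}{y-1}.
$$
This is the unimodal singularity $T_{a_1,a_2,a_3}$. For coprime exponents we
recover the Torelli statement of~\cite[Theorem~6.1]{GH15}.
\end{ejm}

\begin{ejm}
Let $f_0=x_1x_2x_3x_4+x_1^3+x_2^4+x_3^5+x_4^7$. Here $A=420$, $R=31$ and
$\mu=113$. The spectral numbers are simple and symmetric about~$2$, and
$\nu(e)\geq1$ if and only if $\alpha_e\geq2$. So the $\mu$-constant stratum
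has dimension~$57$. The Jordan block of size $3$ for the eigenvalue $1$
determines the $420$-th power of the coefficient of $x_1x_2x_3x_4$. The mixed
Hodge structure does not depend on the other $56$ parameters, which are
recovered from the~$w_e$.
\end{ejm}

\begin{ejm}
Let $f_0=(x_1x_2x_3)^2+x_1^5+x_2^7+x_3^9$. Here $A=315$, $R=29$ and
$\mu=163$. The monodromy has a Jordan block of size $3$ for the
eigenvalue~$-1$, with spectral numbers $\frac12,\frac32,\frac52$. Now
$\nu(e)\geq1$ if and only if $\alpha_e\geq\frac32$. So Theorem~\ref{thm:main}
is a global Torelli theorem for a class of surface singularities with $82$
moduli.
\end{ejm}

\appendix
\section{Technical proofs}\label{sec:app}

\begin{proof}[Proof of {\rm Claim~\ref{claim1}}]
Let $B:=\{x\mid\sum|x_j|^{a_j}\leq\varepsilon\}$. For
$0<\delta\ll\varepsilon\ll1$ consider the pair
$$
E:=\br^{n+1}\times B,\qquad
E':=\{(\varphi,x)\in E\mid\Pi(x)=0\text{ or }\Re f_{\varphi,0}(x)\geq\delta\}.
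$$
It covers a compact semialgebraic pair over $(\br/\bz)^{n+1}$. By Hardt's
triviality theorem~\cite{Ha80}, the limit of its homology as $\delta\to0$ does
not change when $\varepsilon$ shrinks.

Now replace $B$ by the Milnor tubes of the $f_{\varphi,0}$, which have a
uniform size by~\eqref{eq:scale}. By the fibration theorem, the resulting pair
has the homology of its fiber over $\varphi=0$. In degree $n$ this is
$\widetilde{\Ml}$, since the tube and its intersection with $\{\Pi=0\}$ are
contractible. The two systems of neighborhoods are cofinal, so
$H_n(E,E')=\widetilde{\Ml}$. For $b\in\bz^{n+1}$, the chain
$\{b\}\times(B\cap\br^n_{\geq0})$ represents $\pm y^{-D(b)}O$. We must show
that these chains generate.

We use polar coordinates $x_j=s_j^{1/a_j}\exp(2\pi ik_j)$, which do not change
the relative homology. Then $E$ becomes $G\times\Sigma$, where
$$
G:=\br^{n+1}\times(\br/\bz)^n,\qquad
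\Sigma:=\Bigl\{s\in\br_{\geq0}^n\Bigm|\sum s_j\leq\varepsilon\Bigr\}.
$$
Let $\Sigma_0:=\{s\in\Sigma\mid s_1\cdots s_n=0\}$. Consider the map
$$
\vartheta:G\to(\br/\bz)^{n+1},\qquad\vartheta(\varphi,k):=\varphi+Mk.
$$
It is a locally trivial fibration whose fibers are disjoint unions of copies
of~$\br^n$. Each component of the fiber over $0$ contains a point $(b,0)$ with
$b\in\bz^{n+1}$. In these coordinates $\Re f_{\varphi,0}$ equals
$$
g_\vartheta(s):=\cos(2\pi\vartheta_0)\prod_js_j^{p/a_j}
+\sum_j\cos(2\pi\vartheta_j)\,s_j .
$$

The torus $(\br/\bz)^{n+1}$ has one open cell $(0,1)^S$ for each
$S\subset\{0,\dots,n\}$, the other coordinates being~$0$. We filter $(E,E')$
by the preimages of the skeleta. The homology of the successive quotients is a
direct sum of homologies of compact pairs, one for each cell and each
component of the fiber. For the cell $S$, the cohomology of this pair is
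$H_c^*(W)$, where
$$
W:=\{(\vartheta,s)\in(0,1)^S\times(\Sigma\setminus\Sigma_0)
\mid g_\vartheta(s)<\delta\}.
$$
Let $g_S$ be the function $g_\vartheta$ at the center of the cell; its terms
indexed by $S$ have sign $-$ and the others have sign~$+$. Put
$$
W_S:=\{s\in\Sigma\setminus\Sigma_0\mid g_S(s)<\delta\}.
$$
The function $g_\vartheta(s)$ increases along the rays from the center. So $W$
projects onto $W_S$, with open star-shaped fibers, and
$H_c^k(W)=H_c^{k-|S|}(W_S)$.

The function $\prod s_j^{p/a_j}$ is concave, because $\sum p/a_j<1$. At the
point $s^*:=(\varepsilon/n,\dots,\varepsilon/n)$ it is greater than
$2\varepsilon$, as $\varepsilon$ is small. We distinguish two cases.

Suppose that $0\in S$. Then $g_S$ is convex and $g_S(s^*)<0$. So $W_S$ is a
convex open subset of the half-space $\sum s_j\leq\varepsilon$, and it meets
the boundary hyperplane. Hence $H_c^*(W_S)=0$.

Suppose that $0\notin S$. Then $C_S:=\{s\in\Sigma\mid g_S(s)\geq\delta\}$ is
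convex and contains~$s^*$. The sets $\Sigma$, $\Sigma_0$ and $C_S$ are
contractible, so
$$
H_c^k(W_S)=H^k(\Sigma,\Sigma_0\cup C_S)=\widetilde H^{k-2}(\Sigma_0\cap C_S).
$$
On $\Sigma_0$ we have $g_S=\sum_{j\notin S}s_j-\sum_{j\in S}s_j$. There are
three possibilities.
\begin{itemize}
\item If $S=\emptyset$, then $\Sigma_0\cap C_S$ retracts onto the boundary of
the face $\sum s_j=\varepsilon$. The contribution is $\bz$ in degree~$n$,
generated by the chain~$\Sigma$.
\item If $S=\{1,\dots,n\}$, then $\Sigma_0\cap C_S$ is empty. The contribution
is in degree $|S|+1=n+1$.
\item Otherwise, shrinking the $s_j$ with $j\in S$ to $0$ retracts
$\Sigma_0\cap C_S$ onto a non-empty convex set. There is no contribution.
\end{itemize}
Only $S=\emptyset$ contributes in degree~$n$. So the chains
$\{(b,0)\}\times\Sigma$ generate $H_n(E,E')$.
\end{proof}

\begin{proof}[Proof of {\rm Claim~\ref{claim2}}]
We argue by induction on the order $k$ of the root $\zeta$ of~$\Delta$. The
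case $k=1$ is part of the hypothesis. Let $k>1$ and suppose that
$\lambda:=\Psi_0(\zeta)\neq1$.

Let $q$ be a prime divisor of $k$, and write $k=q^mk_0$ with $q\nmid k_0$.
Call $q$ \emph{good} if $d_{k_0q^j}\geq1$ for $0\leq j<m$. Denote by $\phi_j$
the $j$-th cyclotomic polynomial. If $q$ is good, the induction hypothesis
shows that $\Psi_0-1$ is divisible in $\bz[y]$ by
$$
\prod_{j<m}\phi_{k_0q^j}(y)=\phi_{k_0}\bigl(y^{q^{m-1}}\bigr).
$$
Now $\zeta^{q^{m-1}}$ is the product of a primitive $k_0$-th root of unity and
a primitive $q$-th root of unity~$\eta$. So the value of this polynomial at
$\zeta$ is divisible by $1-\eta$, and hence so is $1-\lambda$.

Recall that $1-\lambda$ is a unit unless the order of $\lambda$ is a power of
a prime, in which case it divides that prime. If the order is $q^j$, its
$q$-adic valuation is $1/(q^{j-1}(q-1))$. We conclude that $\lambda$ has order
exactly~$q$. In particular, $k$ has at most one good prime divisor.

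By~\eqref{eq:d}, every prime dividing both $k$ and $A$ is good. So there is at
most one such prime, and $h_k\geq n-1\geq2$. Then $d_j\geq1$ for every divisor
$j$ of $k$, so all the prime divisors of $k$ are good. It follows that
$k=q^m$.

In this case $\Psi_0-1$ is divisible by $y^{q^{m-1}}-1$ and by $(y-1)^2$,
hence by $(y-1)(y^{q^{m-1}}-1)$. Thus $(1-\zeta)(1-\eta)$ divides $1-\lambda$.
This is impossible, since $\lambda$ has order $q$ and $1-\zeta$ is not a unit.
\end{proof}

\end{document}
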